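\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calE}{\mathcal E}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\nul}{\boldsymbol 0}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathbf P}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Jost asymptotics beyond the Szeg\H{o} class]{Jost asymptotics for matrix orthogonal polynomials beyond the Szeg\H{o} class}
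\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition on the parameters of a block Jacobi matrix for Jost asymptotics to hold in the unit disk. The scalar conditions of Damanik--Simon turn out to be neither necessary nor sufficient for blocks of size at least two.

We then study the inverse problem with no decay hypothesis. We characterize all scalar Jost functions, and all matrix-valued Jost functions up to a scalar factor. In particular, every invertible analytic matrix function on the disk is a scalar multiple of a Jost function.
\end{abstract}

\maketitle

\section{Motivation}

This paper asks which block Jacobi matrices have a Jost function, and which analytic functions arise in this way. Let
\[
\calJ=\begin{pmatrix}B_1&A_1&\nul&\\ A_1^*&B_2&A_2&\ddots\\ \nul&A_2^*&B_3&\ddots\\ &\ddots&\ddots&\ddots\end{pmatrix}
\]
be bounded, with invertible $A_n$ and Hermitian $B_n$ of size $l\times l$, and put $A_0=\one$. For $z$ in the unit disk $\bbD$ and $E=z+z^{-1}$, consider the equation
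\begin{equation}\label{eq}
u_{n+1}A_n^*+u_n(B_n-E)+u_{n-1}A_{n-1}=\nul,\qquad n\ge1 .
\end{equation}
Jost asymptotics means that some solution obeys $z^{-n}u_n\to\one$. Its first term $u=u_0$ is the Jost function.

For $l=1$ and $A_n>0$, Damanik--Simon \cite{DS1} proved that Jost asymptotics holds if and only if
\begin{equation}\label{DS}
\sum_n\big(\norm{B_n}^2+\norm{A_n-\one}^2\big)<\infty,\quad\text{and the series }\sum_nB_n,\ \sum_n(A_n-\one)\text{ converge.}
\end{equation}
For $l\ge2$ we know only of sufficient conditions. Following work of Geronimo \cite{Ger}, Kozhan \cite{K} constructed the Jost solution when $\sum_n(\norm{B_n}+\norm{\one-A_nA_n^*})<\infty$. Extending Aptekarev--Nikishin \cite{AN} and Peherstorfer--Yuditskii \cite{PY}, he also obtained the asymptotics of the orthogonal polynomials for measures in the Szeg\H{o} class, that is, under the Szeg\H{o} and Blaschke conditions \cite{Ksz}. This class includes the $L^1$ case.

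The inverse problem was solved in \cite{DS2} ($l=1$) and \cite{K} (all $l$) for exponentially converging parameters, where $u$ is analytic across $\partial\bbD$. In the Szeg\H{o} class $u$ is described in \cite{PY,Ksz}. Outside that class, \cite{DS1} represents scalar Jost functions by a renormalized Poisson--Jensen formula, but we know of no converse.

Our results fall into two parts.

Part I (Section 3.1) solves the \emph{direct} problem. Jost asymptotics holds exactly when the parameters are square summable and one explicit ordered product converges. For $l\ge2$ this product cannot be replaced by the series in \eqref{DS}.

Part II (Section 3.2) concerns the \emph{inverse} problem. We find necessary conditions on $u$, and prove that they are sufficient when the points where $u$ vanishes as a matrix violate the Blaschke condition. This yields a full characterization for $l=1$, and a full characterization modulo scalar factors for all $l$. An exact description of all Jost functions for $l\ge2$ remains open. We show that it must involve further conditions.

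Section 2 fixes notation and collects the tools. Section 3 states the results, and Sections 4 and 5 prove Parts I and II.

\section{Preliminaries}

\subsection{Orthogonal Polynomials on the Real Line}
We refer to \cite{DPS} for the basic theory, and we use left polynomials throughout. Let $\mu$ be the spectral measure of $\calJ$, so $\mu(\bbR)=\one$, and let $f$ be the density of its absolutely continuous part. The polynomials given by $\pp_{-1}=\nul$, $\pp_0=\one$,
\begin{equation}\label{rec}
x\pp_n=A_{n+1}\pp_{n+1}+B_{n+1}\pp_n+A_n^*\pp_{n-1}
\end{equation}
satisfy $\int\pp_n\,d\mu\,\pp_m^*=\delta_{nm}\one$. Write $\PP_n$ for the monic ones and $H_n=\int\PP_n\,d\mu\,\PP_n^*$. Every matrix polynomial $Q=\Lambda x^n+\dots$ obeys
\begin{equation}\label{min}
\int Q\,d\mu\,Q^*\ge\Lambda H_n\Lambda^* .
\end{equation}
Replacing $\pp_n$, $n\ge1$, by $V_n\pp_n$ with unitary $V_n$ gives the block Jacobi matrices \emph{equivalent} to $\calJ$. We say that $\calJ$ is of \emph{type 1} if all $A_n>0$. The matrix $\calJ^{(n)}$ is $\calJ$ without its first $n$ block rows and columns. We put
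\[
q_n=\norm{B_n}+\norm{A_nA_n^*-\one},\qquad c_n(z)=z^n\pp_n(z+z^{-1}),\qquad t=\frac{1+z}{1-z},\qquad \bbD_r=\{|z|<r\}.
\]

\begin{definition}
$\calJ$ has \textbf{Jost asymptotics} in $\bbD_r$ if \eqref{eq} has a solution for which $z^{-n}u_n(z)$ is analytic in $\bbD_r$ and tends to $\one$ uniformly on compacts. It has \textbf{Szeg\H{o} asymptotics} in $\bbD_r$ if $c_n$ converges uniformly on compacts to a function whose determinant is not identically zero. A \textbf{Jost function} is the term $u=u_0$ for some $\calJ$ with Jost asymptotics in $\bbD$.
\end{definition}

\subsection{Matrix-Valued Functions}
A \emph{zero} of an analytic matrix function $u$ is a pole of $u^{-1}$. It is \emph{simple} if this pole has order one. By the Smith--McMillan form, a zero $\xi$ is simple if and only if $\dim\ker u(\xi)$ equals the order of $\det u$ at $\xi$. In that case the residue of $u^{-1}$ has range $\ker u(\xi)$ \cite[Lemma 2.15]{K}.

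For $\xi\in(-1,1)\setminus\{0\}$, an orthogonal projection $P$ of rank one, and $\theta\in(0,\pi)$, set
\[
b_\xi(z)=\frac{|\xi|}{\xi}\frac{\xi-z}{1-\xi z},\qquad \beta_{\xi,P}=\one-P+b_\xi P,\qquad S(z,\theta)=\frac{1-z^2}{1-2z\cos\theta+z^2}.
\]
We call $\beta_{\xi,P}$ an \emph{elementary factor}. The scalar outer function with modulus $e^{\gamma(\theta)}$ at $e^{\pm i\theta}$ is $\exp\big(\frac1\pi\int_0^\pi S\gamma\,d\theta\big)$.

Let $I_+=(0,\pi/2)$ and $I_-=(\pi/2,\pi)$. Put $t_\xi=t^{\pm1}$ if $\pm\xi>0$, and $t_\theta=t^{\pm1}$ if $\theta\in I_\pm$. Uniformly on compacts of $\bbD$,
\begin{equation}\label{ren}
\log b_\xi=t_\xi\log|\xi|+O\big((1-|\xi|)^3\big)\quad(|\xi|\to1),\qquad S(z,\theta)-t_\theta=O(\sin^2\theta).
\end{equation}
The first relation follows from $b_\xi=(1-yt_\xi)/(1+yt_\xi)$ with $y=(1-|\xi|)/(1+|\xi|)$. The second follows from $S(z,0)=t$ and $S(z,\pi)=t^{-1}$.

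\subsection{Known Spectral Results}

\begin{lemma}[{\cite[Section 4.1 and Theorem 4.6]{K}}]\label{finite}
Let $\widetilde\calJ_n$ have the parameters $A_k,B_k$ for $k\le n$, and $\one,\nul$ for $k>n$. Its Jost function is the polynomial $g_n=c_n-z^2A_n^*c_{n-1}$. The zeros of $\det g_n$ in $\bbD$ are the points $\xi$ for which $\xi+\xi^{-1}$ is an eigenvalue of $\widetilde\calJ_n$, with the same multiplicities. The absolutely continuous density of $\widetilde\calJ_n$ at $2\cos\theta$ is $\pi^{-1}\sin\theta\,[g_n(e^{\pm i\theta})^*g_n(e^{\pm i\theta})]^{-1}$.
\end{lemma}

\begin{lemma}[{\cite{DKS}; see \cite[Theorem 4.6.1]{Rice}}]\label{P2}
If $\sum q_n^2<\infty$, then the eigenvalues $E_j$ of $\calJ$ outside $[-2,2]$ satisfy $\sum(|E_j|-2)^{3/2}<\infty$, and $\int_{-2}^2|\log\det f(x)|\sqrt{4-x^2}\,dx<\infty$.
\end{lemma}

We need the main theorem of \cite{Ksz} only for scalar densities. After taking adjoints it reads as follows.

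\begin{lemma}[{\cite[Theorem 2]{Ksz}}]\label{sz}
Let $\mu$ have essential support $[-2,2]$ and density $f(2\cos\theta)=\pi^{-1}\sin\theta\,|\varphi(e^{\pm i\theta})|^{-2}\one$, where $\varphi$ is scalar and outer. Let its point masses outside $[-2,2]$ be $w_j$ at $\xi_j+\xi_j^{-1}$, with $\xi_j\in(-1,1)$ and $\sum(1-|\xi_j|)<\infty$. Choose $\pp_n=H_n^{-1/2}\PP_n$. Then $(1-z^2)c_n\to\varphi\Theta$ uniformly on compacts of $\bbD$. Here $\Theta$ is a constant unitary times a Blaschke--Potapov product whose zeros are the $\xi_j$; they are simple, and $\ker\Theta(\xi_j)=\ran w_j$.
\end{lemma}

A finite product $\Theta$ is determined by these kernels up to a constant unitary on the left. Indeed, the ratio of two such products is analytic and invertible on $\overline\bbD$ and unitary on $\partial\bbD$.

\subsection{Miscellaneous Lemmas}
An infinite product $G_1G_2\cdots$ of invertible continuous matrix functions \emph{converges} on a compact set if its partial products tend uniformly to an everywhere invertible function. The next fact is standard (compare \cite{Tr}).

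\begin{lemma}\label{stab}
If $G_1G_2\cdots$ converges on $K$, the $G_n'$ are invertible and continuous, and $\sum\sup_K\norm{G_n'-G_n}<\infty$, then $G_1'G_2'\cdots$ converges on $K$.
\end{lemma}
\begin{proof}
Let $\Pi_n,\Pi_n'$ be the partial products. Then $\Pi_n'\Pi_n^{-1}$ is the ordered product of the invertible factors $\one+\Pi_{k-1}(G_k'-G_k)\Pi_k^{-1}$, $k\le n$. This product converges absolutely, since the $\Pi_k^{\pm1}$ are bounded.
\end{proof}

Let $K=\{|z|\le\rho\}$ with $\rho<1$. Let $\mathcal A(K)$ be the Banach algebra of matrix functions that are continuous on $K$ and analytic inside. A continuous path $\Gamma:[0,1]\to\mathcal A(K)$ is \emph{polygonal} if, for some partition $\{s_j\}$ and traceless Hermitian matrices $L_j$,
\[
\Gamma(s)=\Gamma(s_{j-1})\exp\big((s-s_{j-1})\,t\,L_j\big),\qquad s_{j-1}\le s\le s_j .
\]
The following lemma combines the commutator argument behind Chow's theorem \cite{Chow} with Runge's theorem.

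\begin{lemma}\label{steer}
Every continuous path $G:[0,1]\to\mathcal A(K)$ with $\det G(s)\equiv1$ is a uniform limit of polygonal paths starting at $G(0)$.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the set of $X\in\mathcal A(K)$ such that, for every real $\lambda$, the path $s\mapsto e^{s\lambda X}$ is a uniform limit of polygonal paths starting at $\one$. This set is closed. Moreover,
\begin{gather*}
e^{X/n}e^{Y/n}=e^{(X+Y)/n+O(n^{-2})},\\
e^{X/n}e^{Y/n}e^{-X/n}e^{-Y/n}=e^{[X,Y]/n^2+O(n^{-3})}.
\end{gather*}
Repeating these words $n$ and $n^2$ times respectively shows that $\mathfrak a$ is a real Lie algebra.

It contains $tL$ for each traceless Hermitian $L$. Since $\mathfrak{su}(l)$ is spanned by its commutators, $\mathfrak a$ contains $t\,p(it)L$ for each real polynomial $p$. The map $z\mapsto it$ takes $K$ to a closed disk in the open upper half-plane. Real polynomials approximate every function analytic near this disk: extend the function to the conjugate disk by reflection, apply Runge's theorem, and symmetrize. Hence $\mathfrak a$ contains all traceless elements of $\mathcal A(K)$.

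Finally, for a fine partition we have $G(s_{j-1})^{-1}G(s_j)=e^{X_j}$ with small traceless $X_j$. The corresponding piecewise exponential path is uniformly close to $G$.
\end{proof}

\section{Main Results}

\subsection{Part I. Direct Problem}
Define
\[
Y_n(z)=\frac{zB_n+z^2(A_nA_n^*-\one)}{1-z^2}.
\]

\begin{theorem}\label{main1}
For a bounded block Jacobi matrix $\calJ$ and $0<r\le1$, the following are equivalent:
\begin{itemize}
\item[(I)] $\calJ$ has Jost asymptotics in $\bbD_r$.
\item[(II)] $\calJ$ has Szeg\H{o} asymptotics in $\bbD_r$.
\item[(III)] $\sum q_n^2<\infty$, and the product $e^{Y_1(z)}A_1\,e^{Y_2(z)}A_2\cdots$ converges on compacts of $\bbD_r$.
\end{itemize}
In this case $u(0)$ is invertible and $c_n\to u/(1-z^2)$.
\end{theorem}

\begin{corollary}\label{suff}
Let $\calJ$ be of type 1 and satisfy \eqref{DS}. Suppose that all the $A_n,B_n$ commute, or that
\[
\sum_nq_n\Big(\Big\lVert\sum_{k>n}B_k\Big\rVert+\Big\lVert\sum_{k>n}(A_k-\one)\Big\rVert\Big)<\infty .
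\]
Then $\calJ$ has Jost asymptotics in $\bbD$.
\end{corollary}

\begin{remarks}
1. For $l=1$, Theorem \ref{main1} is the theorem of \cite{DS1}.

2. The corollary covers the $L^1$ condition of \cite{K}. It also covers finite sums of terms $n^{-\alpha}\cos(\omega n)L$, with $\alpha>1/2$, $\omega\notin2\pi\mathbb Z$, and arbitrary Hermitian $L$. Under the $L^1$ condition, \cite{K} also obtains convergence on $\partial\bbD\setminus\{\pm1\}$, which we do not discuss.
\end{remarks}

One would like to replace (III) by \eqref{DS}. This is impossible in both directions.

\begin{theorem}\label{examples}
Let $l\ge2$.
\begin{itemize}
\item[(i)] Let $\varepsilon_n\ge0$ and $\sum\varepsilon_n=\infty$. There is a $\calJ$ satisfying \eqref{DS}, with $A_n=\one$ and $\norm{B_n}\le\varepsilon_n$, such that no matrix equivalent to $\calJ$ has Jost asymptotics in any $\bbD_r$.
\item[(ii)] There is a $\calJ$ of type 1 with Jost asymptotics in $\bbD$ for which both $\sum B_n$ and $\sum(A_n-\one)$ diverge.
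\item[(iii)] For each $r\in(0,1)$ there is a $\calJ$ of type 1 with Jost asymptotics in $\bbD_r$ and in no larger disk.
\end{itemize}
\end{theorem}

By (i), the $L^1$ condition is optimal among bounds on the size of the parameters, even if \eqref{DS} is assumed. By (iii), the product in (III) cannot be tested near $z=0$ alone, as it can be for $l=1$.

\subsection{Part II. Inverse Problem}
We first describe the determinants that will occur.

\begin{definition}\label{adm}
A scalar analytic function $F$ on $\bbD$ is \textbf{$l$-admissible} if
\begin{equation}\label{rep}
F(z)=\omega\,e^{a_+t+a_-/t}\prod_j\Big(b_{\xi_j}(z)\,|\xi_j|^{-t_{\xi_j}}\Big)\exp\Big(\frac1\pi\int_0^\pi\big(S(z,\theta)-t_\theta\big)\gamma(\theta)\,d\theta\Big),
\end{equation}
where $|\omega|=1$, the numbers $a_\pm$ and the function $\gamma$ are real, $\xi_j\in(-1,1)\setminus\{0\}$ (with repetitions allowed), and
\begin{itemize}
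\item[(A)] $\sum(1-|\xi_j|)^3<\infty$ and $\int_0^\pi|\gamma|\sin^2\theta\,d\theta<\infty$;
\item[(B)] $\frac2\pi\int_0^\pi e^{-2\gamma/l}\sin^2\theta\,d\theta\le1$, with strict inequality if $F$ has a zero;
\item[(C)] $Z_\pm(\gamma)=a_\pm+\calE_\pm$, where $Z_\pm(\gamma)=\frac1\pi\int_{I_\pm}\gamma\,d\theta$ and $\calE_\pm=-\sum_{\pm\xi_j>0}\log|\xi_j|$.
\end{itemize}
\end{definition}

By \eqref{ren} and (A), the expression \eqref{rep} converges. The data are determined by $F$; for instance, $\gamma(\theta)=\log|F(e^{i\theta})|$ a.e. By (B), the negative part of $\gamma$ is integrable. Both sides of (C) may be $+\infty$, and then $a_\pm$ is unrestricted.

\begin{theorem}\label{nec}
If $u$ is a Jost function, then its zeros in $\bbD$ are simple and $\det u$ is $l$-admissible.
\end{theorem}

\begin{theorem}\label{main2}
Let $u$ be an analytic $l\times l$ matrix function on $\bbD$ such that
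\begin{equation}\label{full}
\sum_{\xi:\ u(\xi)=\nul}(1-|\xi|)=\infty .
\end{equation}
Then $u$ is a Jost function if and only if its zeros are simple and $\det u$ is $l$-admissible.
\end{theorem}

The two corollaries below need no hypothesis such as \eqref{full}.

\begin{corollary}\label{scalar}
For $l=1$, the Jost functions are exactly the $1$-admissible functions with simple zeros.
\end{corollary}

\begin{corollary}\label{proj}
Let $G$ be an analytic matrix function on $\bbD$ with $\det G\not\equiv0$ and $G(z)\ne\nul$ for all $z$. There is a scalar function $\phi$ such that $\phi G$ is a Jost function if and only if the zeros $\xi$ of $G$ are simple, lie in $(-1,1)\setminus\{0\}$, and satisfy $\sum(1-|\xi|)^3<\infty$.
\end{corollary}

For $l\ge2$, it is not enough in Theorem \ref{main2} that the zeros of $\det u$ violate the Blaschke condition.

\begin{proposition}\label{sharp}
Let $F$ be a scalar Jost function whose zeros violate the Blaschke condition. Then $u=\diag(e^tF,e^{-t})$ has simple zeros and a $2$-admissible determinant, but is not a Jost function.
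\end{proposition}

\begin{remarks}
1. Formula \eqref{rep} is a variant of the representation in \cite{DS1}, and (C) corresponds to the one-sided sum rules of Simon--Zlato\v{s} \cite{SZ}. For $l=1$, Theorem \ref{nec} is essentially contained in those papers; the converse is the new part. The usual convention $A_n>0$ corresponds to $\omega=1$.

2. Every meromorphic matrix function with nonzero determinant is a scalar multiple of a function $G$ as in Corollary \ref{proj}. Taking $G=\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ shows that every analytic $h$ is the ratio of two entries of a Jost function. So matrix Jost functions need not have boundary values, although scalar ones always do.

3. If the zeros of a Jost function obey the Blaschke condition, then (C) and \eqref{lsc} below put $\mu$ in the Szeg\H{o} class, where \cite{Ksz} describes $u$. The case left open is $l\ge2$ with both the Blaschke condition and \eqref{full} failing. There we have only Theorem \ref{nec} and Corollary \ref{proj}.
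\end{remarks}

\section{Jost Asymptotics for Square Summable Parameters}

\subsection{Proof of Theorem \ref{main1} and Corollary \ref{suff}}
Steps 2 and 3 adapt arguments of \cite{DS1}. Step 4 is a transformation of Hartman--Wintner type \cite{HW}.

\emph{Step 1: each of (I)--(III) implies $A_n\to\one$ and $B_n\to\nul$.}
For (III), take $z=0$. Under (I), the functions $y_n=z^{-n}u_n$ satisfy
\begin{equation}\label{back}
y_{n-1}A_{n-1}=y_n(1+z^2-zB_n)-z^2y_{n+1}A_n^* .
\end{equation}
At $z=0$ this gives $u(0)A_1\cdots A_n\to\one$. So $u(0)$ is invertible and $A_n\to\one$, and any $z\neq0$ then gives $B_n\to\nul$. Under (II), the recurrence \eqref{rec} and the boundedness of $\calJ$ give $A_{n+1}+zB_{n+1}+z^2A_n^*\to(1+z^2)\one$ for $z$ in an open set. Three values of $z$ suffice.

From now on we assume these limits. Let $K\subset\bbD_r$ be a closed disk centered at $0$, and let $N_n(z)$ be the first diagonal block of $(1+z^2-z\calJ^{(n)})^{-1}$. The matrices $\calJ^{(n)}$ tend in norm to the free one. Hence, for $n\ge n_0(K)$, the function $N_n$ is analytic and invertible near $K$, and $D_n=N_n-\one\to\nul$ uniformly on $K$. Also $D_n(0)=\nul$. The Schur complement formula reads
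\begin{equation}\label{ric}
N_n^{-1}=1+z^2-zB_{n+1}-z^2A_{n+1}N_{n+1}A_{n+1}^*=\one-(1-z^2)Y_{n+1}-z^2A_{n+1}D_{n+1}A_{n+1}^* .
\end{equation}
We compare (I)--(III) with the condition
\begin{itemize}
\item[(P)] for every such $K$, the product $(N_{n_0}A_{n_0+1})(N_{n_0+1}A_{n_0+2})\cdots$ converges on $K$.
\end{itemize}

\emph{Step 2: (I), (II) and (P) are equivalent.}
By \eqref{ric}, if
\begin{equation}\label{v}
v_{n+1}=v_nN_nA_{n+1},\qquad n\ge n_0,
\end{equation}
then $u_n=z^nv_nA_n^{-1}$ solves \eqref{eq} for $n>n_0$. Conversely, a square summable solution satisfies
\begin{equation}\label{row}
(u_{n+1},u_{n+2},\dots)(E-\calJ^{(n)})=(u_nA_n,\nul,\dots),
\end{equation}
so $v_n=z^{-n}u_nA_n$ obeys \eqref{v}. Therefore (I) implies (P). Given (P), let $v_n$ be the inverse of the tail product starting at $N_n$, and extend the solution backwards by \eqref{back}. This gives (I). The solutions obtained for different $K$ agree, because a solution of \eqref{v} is determined by its limit.

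The Wronskian $W=u_nA_n\pp_n-u_{n+1}A_n^*\pp_{n-1}$ does not depend on $n$. In terms of $v_n$,
\begin{equation}\label{wr}
W=v_n\big(c_n-z^2N_nA_n^*c_{n-1}\big).
\end{equation}
Under (I) we have $W=u$, so $c_n=v_n^{-1}u+z^2N_nA_n^*c_{n-1}$. For large $n$ this recursion is a uniform contraction on $K$. Hence $c_n\to u/(1-z^2)$, which is (II).

Under (II), enlarge $K$ so that $\lim c_n$ is invertible on $\partial K$, and take $v_{n_0}=\one$. By \eqref{wr}, both $v_n$ and $v_n^{-1}$ converge uniformly on $\partial K$. By the maximum principle they converge on $K$, which is (P).

\emph{Step 3: (P) implies $\sum q_n^2<\infty$.}
Taking determinants, we see that $\sum\log|\det A_n|$ converges and that $\sum\log\det N_n$ converges uniformly on $K$. By \eqref{ric}, the coefficient of $z^2$ in $\log\det N_{n-1}$ is $\tr(A_nA_n^*-\one+\frac12B_n^2)$. Therefore
\[
\sum_n\tr\big(\tfrac12B_n^2+A_nA_n^*-\one-\log A_nA_n^*\big)
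\]
converges. For large $n$ its terms are bounded below by a positive multiple of $q_n^2$.

\emph{Step 4: if $\sum q_n^2<\infty$, then (P) is equivalent to (III).}
Let $d_n=\sup_K\norm{D_n}$. Since $D_n=(\one-N_n^{-1})N_n$, formula \eqref{ric} gives $d_n\le Cq_{n+1}+\rho d_{n+1}$ for some $\rho<1$ and all large $n$. Iterating and using Young's inequality, we get $\sum d_n^2<\infty$. Thus $\eta_n=q_{n+1}^2+d_n^2+d_{n+1}^2$ is summable, and \eqref{ric} gives
\[
D_n=(1-z^2)Y_{n+1}+z^2A_{n+1}D_{n+1}A_{n+1}^{-1}+O(\eta_n).
\]
Put $\lambda=z^2/(1-z^2)$ and $C_n=\one+\lambda D_n$. Since $1+\lambda=(1-z^2)^{-1}$,
\[
C_nN_n=\one+Y_{n+1}+\lambda A_{n+1}D_{n+1}A_{n+1}^{-1}+O(\eta_n)=e^{Y_{n+1}}A_{n+1}C_{n+1}A_{n+1}^{-1}+O(\eta_n).
\]
That is, $C_n(N_nA_{n+1})C_{n+1}^{-1}=e^{Y_{n+1}}A_{n+1}+O(\eta_n)$. The factors $C_n$ telescope and tend to $\one$, so Lemma \ref{stab} completes the proof. \qed

\medskip
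If $\calJ$ is of type 1 and $\sum q_n^2<\infty$, then
\begin{equation}\label{X}
e^{Y_n}A_n=e^{X_n}+O(q_n^2),\qquad X_n=\frac{zB_n+(1+z^2)\log A_n}{1-z^2}.
\end{equation}
So (III) is then equivalent to the convergence of $e^{X_1}e^{X_2}\cdots$.

\begin{proof}[Proof of Corollary \ref{suff}]
By Lemma \ref{stab} we may replace $\log A_n$ by $A_n-\one$ in $X_n$. The commuting case is then immediate. In the other case put $R_n=\sum_{k>n}X_k$, which tends to $\nul$. For large $n$,
\[
(\one+R_{n-1})^{-1}e^{X_n}(\one+R_n)=\one+O\big(q_n^2+q_n\norm{R_n}\big),
\]
and Lemma \ref{stab} applies again.
\end{proof}

\subsection{Proof of Theorem \ref{examples}}
It suffices to take $l=2$, since we can add a free direct summand. Let $\varepsilon_n$ be as in (i), and take $\varepsilon_n=1$ for (ii) and (iii). Put $\varepsilon_n'=\min(\varepsilon_n,1)$ and $e_n=\varepsilon_n'/(1+\sum_{k\le n}\varepsilon_k')$. Then $e_n\le\varepsilon_n$, $\sum e_n=\infty$, and $\sum e_n^2<\infty$.

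A \emph{leg} is a pair $(h,B)$ of Hermitian matrices, and its \emph{generator} is $X=(zB+(1+z^2)h)/(1-z^2)$. The legs $(L,\pm2L)$ have generators $t^{\pm1}L$.

Given a sequence of legs, we assign to each in turn a block of consecutive indices and numbers $\tau_n\ge0$ with $\sum\tau_n=1$ over the block and $\tau_n(\norm h+\norm B)\le e_n$. On that block we set $A_n=e^{\tau_nh}$ and $B_n=\tau_nB$. Then $\sum q_n^2<\infty$. The partial products of $e^{X_1}e^{X_2}\cdots$ move, in steps tending to zero, along the path obtained by concatenating the arcs $e^{sX}$, $0\le s\le1$. By \eqref{X}, Jost asymptotics in $\bbD_r$ is equivalent to the convergence of this path, on compacts of $\bbD_r$, to an invertible limit.

Below, $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\diag(1,-1)$.

(i) For $j=1,2,\dots$ use four legs with $h=\nul$ and $B=j^{-1/2}\sigma_1,\ j^{-1/2}\sigma_3,\ -j^{-1/2}\sigma_1,\ -j^{-1/2}\sigma_3$. Then $\sum B_n$ converges to $\nul$. With $\alpha=z/(1-z^2)$, the $j$th group has product $\exp\big(\alpha^2[\sigma_1,\sigma_3]/j+O(j^{-3/2})\big)$. Hence the product over the groups $m<j\le2m$ tends to $\exp\big(\alpha^2\log2\,[\sigma_1,\sigma_3]\big)$. This differs from $\one$ for small $z\ne0$, so (III) fails for every $r$.

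An equivalent matrix has the functions $V_nc_n$ in place of $c_n$, and $c_n(0)=\one$. If it satisfied (II), then $V_n$ would converge, and $\calJ$ would satisfy (II) as well.

(ii) Write $\{g,g'\}=gg'g^{-1}g'^{-1}$ and $s=j^{-1/3}$. Since $[\sigma_3,[\sigma_3,\sigma_1]]=4\sigma_1$,
\[
\big\{e^{st\sigma_3},\{e^{st\sigma_3},e^{s\sigma_1/t}\}\big\}\,e^{-4s^3t\sigma_1}=\one+O(j^{-4/3})
\]
uniformly on compacts of $\bbD$. Use the eleven factors of this word as the $j$th group of legs. The path moves by $O(j^{-1/3})$ within the group, so it converges. On the other hand, the sums of $\log A_n$ and of $B_n$ over the group are $-4\sigma_1/j$ and $-8\sigma_1/j$. As $\sum\norm{A_n-\one-\log A_n}<\infty$, both series diverge.

(iii) For $j\ge2$, use Lemma \ref{steer} on $\{|z|\le1-1/j\}$ to approximate the loop $s\mapsto\exp\big(\sin(\pi s)(z/r)^j\sigma_3\big)$ within $2^{-j}$ by a polygonal path starting at $\one$. Concatenate these paths. The product of their endpoints converges on compacts of $\bbD$. The loops shrink to $\one$ on compacts of $\bbD_r$, so the whole path converges there. At $z=r$ every loop passes through $e^{\sigma_3}$, so the path diverges. \qed

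\section{The Inverse Problem}

Section 5.1 proves the necessary conditions. Sufficiency is proved in three stages. Section 5.2 shows that a limit of Szeg\H{o} class Jost functions, reached by small steps of two kinds, is a Jost function. Section 5.3 orders the zeros of $u$ so as to reproduce $u$ up to scalars. Section 5.4 then adjusts the scalar factor.

\subsection{Proof of Theorem \ref{nec}}
By \eqref{row} with $n=0$,
\begin{equation}\label{green}
u_n=u\,\big[(E-\calJ)^{-1}\big]_{1,n},\qquad n\ge1 .
\end{equation}
At any given $z\ne0$, the matrix $u_n(z)$ is invertible for large $n$. Since the resolvent has simple poles and $u(0)$ is invertible, the zeros of $u$ are simple, real and nonzero.

Let $F=\det u$, $F_n=\det g_n$ and $\gamma_n(\theta)=\log|F_n(e^{\pm i\theta})|$, with $g_n$ as in Lemma \ref{finite}. By Theorem \ref{main1}, $F_n\to F$ on compacts and $\sum q_n^2<\infty$. The Poisson--Jensen formula represents the polynomial $F_n$ in the form \eqref{rep}, with data satisfying
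\begin{equation}\label{Cn}
Z_\pm(\gamma_n)=a_\pm^{(n)}+\calE_\pm^{(n)} .
\end{equation}
We pass to the limit, using semicontinuity as in Killip--Simon \cite{KS}.

\emph{The zeros.} Let $E_1^+\ge E_2^+\ge\dots$ be the eigenvalues above $2$, completed by the value $2$ if there are finitely many. Since $\widetilde\calJ_n\to\calJ$ in norm, $E_j^+(\widetilde\calJ_n)\to E_j^+(\calJ)$. Deleting $A_n$ and $A_n^*$ from $\widetilde\calJ_n$ leaves the direct sum of a compression of $\calJ$ and a free matrix, and the deleted part has $l$ positive eigenvalues. So the min-max principle gives $E_{j+l}^+(\widetilde\calJ_n)\le E_j^+(\calJ)$. The same applies below $-2$.

By Hurwitz's theorem, the zeros $\xi_j$ of $F$ correspond to the eigenvalues of $\calJ$. Lemma \ref{P2} gives $\sum(1-|\xi_j|)^3<\infty$. By \eqref{ren} and dominated convergence, the products in \eqref{rep} converge to the product for $F$. Also $\calE_\pm^{(n)}\to\calE_\pm$ in $[0,\infty]$, by dominated convergence or by Fatou's lemma.

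\emph{The boundary values.} Evaluate $g_n$ at $e^{i\theta}$ and $f$ at $2\cos\theta$, and set $h_n=\tr(g_nfg_n^*)$ and $\tilde h_n=\tr(g_n^*g_n)^{-1}$. The integrals $\int h_n\sin\theta\,d\theta$ are bounded, because $g_n=z^n(\pp_n-zA_n^*\pp_{n-1})$ and the $\pp_n$ are orthonormal. The integrals $\int\tilde h_n\sin^2\theta\,d\theta$ are bounded by Lemma \ref{finite}. Hence $\log^+h_n$ and $\log^+\tilde h_n$ are bounded in $L^2(d\theta)$. The arithmetic--geometric mean inequality gives
\begin{equation}\label{two}
-\tfrac l2\log^+\tilde h_n\le\gamma_n\le\tfrac l2\log^+h_n-\tfrac12\log\det f .
\end{equation}
By Lemma \ref{P2}, the $\gamma_n$ are therefore uniformly integrable with respect to $\sin^2\theta\,d\theta$. Pass to a subsequence converging weakly in $L^1(\sin^2\theta\,d\theta)$, and call the limit $\gamma$. By \eqref{ren}, the integrals in \eqref{rep} converge. The remaining factors then converge near $z=0$ to a nonvanishing limit, so $a_\pm^{(n)}$ and $\omega_n$ converge. This proves \eqref{rep} and (A).

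The spectral measures $\mu_n$ of $\widetilde\calJ_n$ converge weakly to $\mu$. Let $f_n$ be their densities. For a closed interval $I\subset(-2,2)$, concavity of $\log\det$ gives
\[
\limsup_n\frac1{|I|}\int_I\log\det f_n\,dx\le\log\det\frac{\mu(I)}{|I|}.
\]
Since $\det f_n=(\sin\theta/\pi)^le^{-2\gamma_n}$, Lebesgue's differentiation theorem yields
\begin{equation}\label{lsc}
\pi^{-1}\sin\theta\,e^{-2\gamma/l}\le(\det f)^{1/l}\le l^{-1}\tr f\qquad\text{a.e.}
\end{equation}
Integration against $dx=2\sin\theta\,d\theta$ gives (B). The inequality is strict if $\calJ$ has an eigenvalue.

If $Z_+(\gamma)=\infty$, the lower bound in \eqref{two} and weak convergence give $Z_+(\gamma_n)\to\infty$. If $Z_+(\gamma)<\infty$, then \eqref{lsc} shows that the negative part of $\log\det f$ is in $L^1(I_+,d\theta)$. By \eqref{two} the $\gamma_n$ are then uniformly integrable on $I_+$ with respect to $d\theta$, so $Z_+(\gamma_n)\to Z_+(\gamma)$. The same holds for $Z_-$, and \eqref{Cn} gives (C). \qed

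\subsection{Limits of Jost functions from the Szeg\H{o} class}
Call $U=\varphi\Theta$ \emph{basic} if $\Theta$ is a finite product of elementary factors, the zeros of $\Theta$ are simple, and $\varphi$ is a scalar outer function with even modulus on $\partial\bbD$ such that $\varphi(0)>0$ and $\frac2\pi\int_0^\pi|\varphi|^{-2}\sin^2\theta\,d\theta<1$. A \emph{measure for $U$} is a matrix measure of total mass $\one$ of the form
\[
\mu=f_0(x)\,dx\,\one+\nu+\sum_jw_j\,\delta_{\xi_j+1/\xi_j},\qquad f_0(2\cos\theta)=\pi^{-1}\sin\theta\,|\varphi(e^{i\theta})|^{-2}.
\]
Here the $\xi_j$ are the zeros of $\Theta$, $\ran w_j=\ker\Theta(\xi_j)$, and $\nu$ is a finite sum of point masses in $(-2,2)$ with $\nu(\{0\})$ positive definite. Such measures exist: take the $w_j$ small and put the remaining mass at $0$.

In this subsection $\pp_n=H_n^{-1/2}\PP_n$ and $R_n(z)=z^n\PP_n(z+z^{-1})$. By Lemma \ref{sz}, a measure for $U$ satisfies
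\begin{equation}\label{lim}
R_n\to R^U:=\frac{U(0)^{-1}U}{1-z^2},\qquad H_n\to H^U:=\big(U(0)^*U(0)\big)^{-1},\qquad\norm{c_n}\to\frac{\norm U}{|1-z^2|}.
\end{equation}
A \emph{step of size} $\kappa>0$ is one of the following two operations on $U$.
\begin{itemize}
\item[(S1)] $U'=\beta_{\xi,P}U$, where $P$ projects onto a nonzero vector $U(\xi)v$, and $\kappa=\xi^{-2}-1$.
\item[(S2)] $U'=\psi U$, where $\psi$ is scalar and outer with even modulus, $\psi(0)>0$, and $1\le|\psi|^2\le1+\kappa$ on $\partial\bbD$.
\end{itemize}
In (S1) we have $\ker U'(\xi)=\ker U(\xi)+\bbC v$, and the order of the determinant at $\xi$ rises by one. So $U'$ is basic in both cases.

The next lemma says that a step can be postponed to arbitrarily high degrees, and that it changes every polynomial only slightly. The trial polynomials in its proof are of the kind used by Szeg\H{o} and in \cite{PY}.

\begin{lemma}\label{step}
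Let $\mu$ be a measure for $U$, and let $U'$ arise from $U$ by a step of size $\kappa\le1$. There are measures $\mu^{(N)}$ for $U'$, converging weakly to $\mu$, and an integer $n_0$ such that for all $N$ and all $n\ge n_0$
\begin{gather}
(1+\kappa)^{-1}H_n\le H_n^{(N)}\le(1+8\kappa)H_n,\label{H}\\
\norm{R_n^{(N)}(z)-R_n(z)}^2\le17\kappa\norm{H_n}\sum_{j<n}|z|^{2(n-j)}\norm{c_j(z)}^2 .\label{R}
\end{gather}
\end{lemma}
\begin{proof}
We construct measures with $\mu^{(N)}\ge\mu/(1+\kappa)$ that satisfy the upper bound in \eqref{H}, discarding finitely many $N$ when needed. This suffices. Indeed, the lower bound follows from \eqref{min}. Moreover, if $\PP_n^{(N)}=\PP_n+\sum_{j<n}\Lambda_j\pp_j$, then
\[
H_n+\sum_{j<n}\Lambda_j\Lambda_j^*=\int\PP_n^{(N)}d\mu\,\big(\PP_n^{(N)}\big)^*\le(1+\kappa)H_n^{(N)}\le(1+17\kappa)H_n ,
\]
and \eqref{R} follows by Cauchy--Schwarz.

\emph{Case (S1).} Let $x_0=\xi+\xi^{-1}$ and $\mu^{(N)}=\mu+N^{-1}vv^*(\delta_{x_0}-\delta_0)$. For large $N$ this is a measure for $U'$ and is at least $\mu/(1+\kappa)$. Put $y_j=\pp_j(x_0)v$, $k_n=\sum_{j<n}|y_j|^2$, and
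\[
Q_n=\pp_n-k_n^{-1}y_n\sum_{j<n}y_j^*\pp_j .
\]
Then $Q_n(x_0)v=0$, so
\[
\int Q_n\,d\mu^{(N)}Q_n^*\le\int Q_n\,d\mu\,Q_n^*=\one+y_ny_n^*/k_n .
\]
By Lemma \ref{sz}, $|\xi^ny_n|\to|U(\xi)v|/(1-\xi^2)>0$. Hence $|y_n|^2/k_n\to\xi^{-2}-1=\kappa$. Now \eqref{min} gives $H_n^{(N)}\le(1+2\kappa)H_n$ for large $n$, uniformly in $N$.

\emph{Case (S2).} We turn part of the absolutely continuous mass into point masses. Let $\varrho=f_0(1-|\psi|^{-2})$, so that $0\le\varrho\le\kappa f_0$. Choose finite positive sums $\nu_N$ of point masses in $(-2,2)$, of total mass $\int\varrho\,dx$, that converge weakly to $\varrho\,dx$. Then $\mu^{(N)}=\mu+(\nu_N-\varrho\,dx)\one$ is a measure for $U'$ and is at least $\mu/(1+\kappa)$.

Let $r(z)=\prod(1-\xi z)$, the product being over the factors of $\Theta$, so that $r\Theta$ is a polynomial. Let $\varsigma$ be the scalar measure on $\partial\bbD$ that consists of $|r(1-z^2)/\varphi|^2\,d\theta/2\pi$ and, for each atom $x=2\cos\theta$ of $\nu$, the masses $2\norm{\nu(\{x\})}\,|r|^2$ at $e^{\pm i\theta}$. By Szeg\H{o}'s theorem, which allows a singular part, there is a scalar polynomial $s$ with
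\[
s(0)=1,\qquad\int|s|^2d\varsigma\le(1+\kappa)\varphi(0)^{-2}.
\]
Put $\Phi=sr\Theta$ and $Q_n(z+z^{-1})=z^{-n}\Phi(z)+z^n\Phi(1/z)$. For large $n$ this is a polynomial of degree $n$ with leading coefficient $\Theta(0)$. Since $\Theta$ is unitary on $\partial\bbD$,
\[
\norm{Q_n(2\cos\theta)}^2\le\chi(2\cos\theta):=2|sr(e^{i\theta})|^2+2|sr(e^{-i\theta})|^2\qquad\text{for all }n.
\]

Consider $\int Q_n\,d\mu\,Q_n^*$ as $n\to\infty$. The masses $w_j$ contribute $o(1)$, because $\Theta(\xi_j)w_j=\nul$. The atoms of $\nu$ contribute at most the discrete part of $\int|s|^2d\varsigma$. By the Riemann--Lebesgue lemma, the contribution of $f_0$ tends to the absolutely continuous part of $\int|s|^2d\varsigma$, times $\one$. So $\int Q_n\,d\mu\,Q_n^*\le(1+2\kappa)\varphi(0)^{-2}\one$ for large $n$.

The function $\chi$ is continuous and independent of $n$, and
\[
\int\chi\,d\nu_N\to\int\chi\varrho\,dx\le\kappa\int\chi f_0\,dx\le2\kappa\int|s|^2d\varsigma\le4\kappa\,\varphi(0)^{-2}.
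\]
Thus $\int Q_n\,d\mu^{(N)}Q_n^*\le(1+7\kappa)\varphi(0)^{-2}\one$ for $n\ge n_0$ and $N\ge N_0$. By \eqref{min}, $H_n^{(N)}\le(1+7\kappa)H^U$. After increasing $n_0$, \eqref{lim} gives \eqref{H}.
\end{proof}

\begin{proposition}\label{glue}
Let $U_1,U_2,\dots$ be basic, with $U_{k+1}$ arising from $U_k$ by a step of size $\kappa_k\to0$. Suppose $U_k\to u$ uniformly on compacts of $\bbD$ and $u(0)$ is invertible. Then $Vu$ is a Jost function for every constant unitary $V$.
\end{proposition}
\begin{proof}
We may assume that all $\kappa_k\le1$. We choose measures $\mu_k$ for $U_k$ and integers $n_1<n_2<\cdots$ inductively. A superscript $k$ will refer to $\mu_k$.

Given $\mu_k$, choose $n_k>n_{k-1}$ larger than the $n_0$ of Lemma \ref{step}. By \eqref{lim} we can take it so large that, for $n\ge n_k$ and $|z|\le1-1/k$,
\begin{gather}
\norm{R_n^k-R^{U_k}}+\norm{H_n^k-H^{U_k}}\le1/k,\label{g1}\\
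\sum_{j<n}|z|^{2(n-j)}\norm{c_j^k}^2\le1+\norm{U_k}^2(1-|z|^2)^{-3}.\label{g2}
\end{gather}
Then take $\mu_{k+1}=\mu^{(N)}$, with $N$ so large that
\begin{equation}\label{g3}
\norm{R_n^{k+1}-R_n^k}+\norm{H_n^{k+1}-H_n^k}\le2^{-k}\qquad\text{for }n<n_k,\ |z|\le1 .
\end{equation}
This is possible because $\PP_n$ and $H_n$ depend continuously on the moments.

By \eqref{g3}, for each $n$ the limits $\PP_n=\lim_k\PP_n^k$ and $H_n=\lim_kH_n^k$ exist. Fix a compact $K\subset\bbD$, and let $n_k\le n<n_{k+1}$ with $k$ large. Use \eqref{g3} for the indices from $k+1$ on, Lemma \ref{step} and \eqref{g2} to compare $\mu_{k+1}$ with $\mu_k$, and then \eqref{g1}. On $K$ this gives
\[
\norm{R_n-R^{U_k}}+\norm{H_n-H^{U_k}}\le2^{-k}+C_K\sqrt{\kappa_k}+1/k .
\]
The constant $C_K$ does not depend on $k$, since $U_k$ and $H^{U_k}$ converge. Therefore $R_n\to R^u$ on compacts and $H_n\to H^u>0$.

The supports of the $\mu_k$ lie in one compact set. Let $\mu$ be a weak limit point. Then $\int\PP_n\,d\mu\,\PP_m^*=\delta_{nm}H_n$. If a nonzero row polynomial had norm zero in $L^2(\mu)$, so would its products with powers of $x$, contrary to $H_n>0$ for large $n$. So $\mu$ is nontrivial and the $\PP_n$ are its monic polynomials.

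Write $Vu(0)=V'(H^u)^{-1/2}$ with $V'$ unitary. Take the Jacobi matrix of $\mu$ whose orthonormal polynomials are $V'H_n^{-1/2}\PP_n$ for $n\ge1$. It satisfies $c_n\to Vu/(1-z^2)$, and Theorem \ref{main1} applies.
\end{proof}

\subsection{Ordering the zeros}
If $\det T(0)>0$, write $\widehat T=(\det T)^{-1/l}\,T$. We use the root that is positive at $0$, on the largest disk $\bbD_r$ where $\det T\ne0$.

\begin{lemma}\label{order}
Let $u$ be analytic in $\bbD$, with $\det u(0)>0$ and with simple real zeros, and assume \eqref{full}. There are products $\Theta_k=\beta_{\xi_k,P_k}\Theta_{k-1}$, $\Theta_0=\one$, with the following properties. Each arises from the previous one by a step (S1). The $\xi_k$ list the zeros of $\det u$ with multiplicity. The functions $T_k=u\Theta_k^{-1}$ are analytic, and $\widehat T_k\to\one$ uniformly on compacts of $\bbD$.
\end{lemma}
\begin{proof}
For $l=1$ any enumeration works, so let $l\ge2$. Replacing $z$ by $-z$ if necessary, we may assume that the positive points in \eqref{full} give a divergent sum.

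We shall maintain $\ker\Theta_k(\xi)\subset\ker u(\xi)$ for all $\xi$. Since the zeros of $\Theta_k$ are simple, this makes $T_k$ analytic. Call $\xi$ \emph{unfinished} if the inclusion is strict. These points are exactly the zeros of $\det T_k$. At an unfinished point we may perform (S1) with any $v\in\ker u(\xi)\setminus\ker\Theta_k(\xi)$. Call $\xi>0$ \emph{fresh} if $u(\xi)=\nul$ and $\xi$ has not yet been used. At a fresh point \emph{every} projection $P$ is allowed.

A step multiplies $\widehat T$ on the right by $\widehat\beta_{\xi,P}^{\,-1}$. By \eqref{ren}, as $\xi\to1$,
\begin{equation}\label{hat}
\widehat\beta_{\xi,P}^{\,-1}=\exp\big((1+o(1))\,|\log\xi|\,t\,(P-\tfrac1l\one)\big)
\end{equation}
uniformly on compacts, where $o(1)$ is a scalar function.

We claim that, on a closed disk $K$ free of unfinished points, finitely many steps at fresh points can make $\widehat T$ follow any polygonal path starting at its current value, with any given accuracy. Every traceless Hermitian matrix can be written as $\sum_ih_i(P_i-\frac1l\one)$, where the $P_i$ are rank one projections onto its eigenvectors and $h_i\ge0$. After subdividing, it thus suffices to follow finitely many arcs $\exp(sht(P-\frac1l\one))$, $0\le s\le1$, with $h\ge0$. For every $\eta>0$, the fresh points in $(1-\eta,1)$ have $\sum|\log\xi|=\infty$. So we can select finitely many of them with $\sum|\log\xi|$ within $2\eta$ of $h$, and use the projection $P$ at each. By \eqref{hat}, the claim follows on taking $\eta$ small.

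We now proceed in rounds $m=2,3,\dots$. In round $m$, first perform one step at an unfinished point of least modulus. Let $r_m$ be the least modulus of an unfinished point after this step, and put $K_m=\{|z|\le(1-1/m)r_m\}$. Let $\widehat T$ denote the current function. Join it to $\one$ in $\mathcal A(K_m)$ as follows. First use $\widehat T((1-s)z)$, $0\le s\le1$. Then use a path of constant matrices of determinant one, namely $\exp((1-s)\log\widehat T(0))$ if $\widehat T(0)$ is close to $\one$, and any such path otherwise. By Lemma \ref{steer} and the claim, finitely many steps at fresh points follow this path within $1/m$ on $K_m$, and end within $1/m$ of $\one$. This completes the round.

Each compact set contains finitely many zeros of $\det u$. Hence $r_m$ increases to $1$, and every zero is eventually finished. Fix a closed disk $K\subset\bbD$ centered at $0$, and let $m$ be large. Round $m$ starts with $\widehat T=\one+o(1)$ on $K$. Its first step is at a point of modulus $r_{m-1}\to1$, so it preserves this property. The chosen path is then $\one+o(1)$ on $K$, and so is every $\widehat T_k$ in the round.
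\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Necessity is Theorem \ref{nec}. For sufficiency, let $F=\det u$ have the form \eqref{rep}. In view of the unitary $V$ in Proposition \ref{glue}, we may multiply $u$ by a unimodular constant and assume $\omega=1$. Take $\Theta_k$, $T_k$ and the order of the $\xi_k$ from Lemma \ref{order}. Let $\calE_\pm^{k}$ be the part of the sum $\calE_\pm$ coming from $\xi_1,\dots,\xi_k$.

As in Riemann's rearrangement theorem, we balance these zeros against $\gamma$. Since (B) is strict, it remains strict for $\min(\gamma,\lambda_0)$ if $\lambda_0$ is large. The function $\lambda\mapsto Z_\pm(\min(\gamma,\lambda))$ is finite, continuous and nondecreasing. By (C) its limit is $a_\pm+\calE_\pm$. So there is a least $\lambda_k^\pm\ge\lambda_0$ with
\[
Z_\pm\big(\min(\gamma,\lambda_k^\pm)\big)\ge a_\pm+\calE_\pm^k-1/k .
\]
Put $\gamma_k=\min(\gamma,\lambda_k^\pm)$ on $I_\pm$. Then $\gamma_k$ is nondecreasing in $k$, and
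\[
Z_\pm(\gamma_k)=\max\big\{Z_\pm(\min(\gamma,\lambda_0)),\ a_\pm+\calE_\pm^k-1/k\big\}.
\]
Whether $\calE_\pm$ is finite or not, it follows that
\begin{equation}\label{bal}
\gamma_k\uparrow\gamma\ \text{ a.e.},\qquad Z_\pm(\gamma_k)-\calE_\pm^k\to a_\pm .
\end{equation}

Let $\varphi_k=\exp\big(\frac1{l\pi}\int_0^\pi S\gamma_k\,d\theta\big)$. Then $U_k=\varphi_k\Theta_k$ is basic. Its determinant has the form \eqref{rep}, with zeros $\xi_1,\dots,\xi_k$, with $\gamma_k$ in place of $\gamma$, and with $Z_\pm(\gamma_k)-\calE_\pm^k$ in place of $a_\pm$. By \eqref{ren}, (A) and \eqref{bal}, $F/\det U_k\to1$ on compacts. Therefore
\[
uU_k^{-1}=(F/\det U_k)^{1/l}\,\widehat T_k\to\one ,
\]
so $U_k\to u$ on compacts.

It remains to pass from $U_k$ to $U_{k+1}$ by small steps. First multiply by $\beta_{\xi_{k+1},P_{k+1}}$. This is a step (S1) whose size tends to $0$, and the factor tends to $\one$ on compacts. Next let $\psi=\varphi_{k+1}/\varphi_k$. The function $\gamma_{k+1}-\gamma_k$ is bounded and nonnegative. So multiplication by $\psi$ splits into $m$ steps (S2) by $\psi^{1/m}$, each of size $1/k$ if $m$ is large. By \eqref{bal} and $|\xi_k|\to1$ we have $\int(\gamma_{k+1}-\gamma_k)\,d\theta\to0$, so $\log\psi\to0$ on compacts. Thus all the intermediate functions tend to $u$, and Proposition \ref{glue} completes the proof. \qed

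\subsection{Proof of Corollaries \ref{scalar} and \ref{proj} and of Proposition \ref{sharp}}

\begin{proof}[Proof of Corollary \ref{scalar}]
By Theorems \ref{nec} and \ref{main2}, only sufficiency in the case $\sum(1-|\xi_j|)<\infty$ remains. Then (C) turns \eqref{rep} into $u=\omega\varphi\prod b_{\xi_j}$, with $\varphi$ outer and $|\varphi|=e^\gamma$. Take the density $\pi^{-1}\sin\theta\,e^{-2\gamma}$. Distribute the remaining mass, which is nonnegative by (B), in positive amounts over the points $\xi_j+\xi_j^{-1}$. If there are no zeros, put it at $0$. Lemma \ref{sz} and Theorem \ref{main1} show that $u$ is the Jost function of a Jacobi matrix of this measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
Suppose $\phi G$ is a Jost function and $\xi$ is a zero of $G$. The Smith--McMillan exponents of $G$ at $\xi$ include $0$ and a positive integer, while those of $\phi G$ lie in $\{0,1\}$. So $\phi$ is analytic and nonzero at $\xi$, and $\xi$ is a simple zero of both $G$ and $\phi G$. Theorem \ref{nec} gives the remaining conditions.

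Conversely, choose distinct points $\zeta_j^\pm\in(-1,1)$ with $1\mp\zeta_j^\pm\sim1/j$, avoiding $0$ and the zeros of $G$. Define $F$ by \eqref{rep} with $\omega=1$, $a_\pm=0$ and $\gamma=1/\sin\theta$. As its zeros take those of $\det G$ together with the $\zeta_j^\pm$, each of the latter repeated $l$ times. Conditions (A) and (B) hold, and both sides of (C) are infinite. All zeros of $F/\det G$ have order exactly $l$, so this function has an analytic $l$th root $\phi$. Then $u=\phi G$ satisfies the conditions of Theorem \ref{main2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
The function $\det u=F$ is $1$-admissible, hence $2$-admissible by Cauchy--Schwarz. The zeros of $u$ are clearly simple.

Suppose $u$ is a Jost function, and let $e=(0,1)^T$. Taking residues in \eqref{green} with $n=1$, we see that each point mass of $\mu$ outside $[-2,2]$ has range in the kernel of $u$ at the corresponding point. These kernels are orthogonal to $e$, so $e^*d\mu$ is carried by $[-2,2]$. For $x=2\cos\theta$,
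\[
\frac1{E-x}=\frac z{1-z^2}\Big(1+2\sum_{k\ge1}z^k\cos k\theta\Big).
\]
The terms with $k<n-1$ are polynomials in $x$ orthogonal to $\pp_{n-1}$. So \eqref{green} and Cauchy--Schwarz give, for $n\ge2$ and $z$ not a zero of $u$,
\[
\norm{e^*u^{-1}u_n}=\Big\lVert\int\frac{e^*d\mu(x)\,\pp_{n-1}(x)^*}{E-x}\Big\rVert\le\frac{2|z|^n}{|1-z^2|(1-|z|)}.
\]
Dividing by $|z|^n$ and letting $n\to\infty$, we get $\norm{e^*u(z)^{-1}}\le2(1-|z|)^{-2}$. But $\norm{e^*u(z)^{-1}}=e^{t}$ for real $z$, which violates this bound as $z\uparrow1$.
\end{proof}

\end{document}
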